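# Splitting quasipositive factorizations: Orevkov's connected sum conjecture and an interpolation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved that a connected sum of links is quasipositive if and only if both summands are, and he conjectured the stronger statement for braids. We prove this conjecture and extend it in two directions. First, the Hurwitz classes of quasipositive factorizations of a connected sum correspond bijectively to pairs of classes for the summands. Second, we prove a splitting theorem for products of two braids that share any number of strands. It also holds for factorizations coming from singular curves.

## 1. Introduction

A *half-twist* in the braid group $B_N$ is a conjugate of $\sigma_1$. A *quasipositive factorization* of $X$ is a tuple of half-twists, possibly empty, with product $X$. A braid is *quasipositive* if it has such a factorization, and a link is quasipositive if it is the closure of such a braid. *Hurwitz equivalence* is generated by the moves
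$$(\dots,x,y,\dots)\mapsto(\dots,xyx^{-1},x,\dots).$$
Let $\operatorname{Hur}(X)$ be the set of Hurwitz classes of quasipositive factorizations of $X$.

Write $B[i,j]=\langle\sigma_i,\dots,\sigma_{j-1}\rangle$ for the braid group on the strands $i,\dots,j$. For $X_1\in B_m$ and $X_2\in B_n$, let $X_1\#X_2\in B_{m+n-1}$ be the product of $X_1\in B[1,m]$ and the copy of $X_2$ in $B[m,m+n-1]$. Its closure is the connected sum of the two closures.

### Previous results

- Orevkov [O4, Theorem 1(a)] proved that a link $L_1\#L_2$ is quasipositive if and only if $L_1$ and $L_2$ are. This concerns smooth link types, and it does not decide whether given braid or transverse representatives are quasipositive.
- He conjectured [O4, Conjecture 4] that $X_1\#X_2$ is quasipositive if and only if $X_1$ and $X_2$ are. He had proved the case $X_2=\sigma_1\in B_2$ in [O1], and also the analogue for braids sharing no strand (see [O4, Theorem 3(a)]).
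- He observed, using arguments of Hayden [H], that the conjecture would follow if every minimal braid representative of a quasipositive link were quasipositive. To my knowledge, both that question and the conjecture have remained open.
- $\operatorname{Hur}(X)$ is finite for 3-braids [O3] and can be infinite for 4-braids [BV]. Quasipositivity is decidable for 3-braids [O2], while the general decision problem is open [KR].

### New results

Call a germ of a reduced complex curve in the $(z,w)$-plane *admissible* if one of the following holds:

- it is smooth and simply tangent to the vertical line $z=\mathrm{const}$, in which case put $d=2$;
- it has multiplicity $d\ge2$ and its tangent cone does not contain the vertical line.

As $z$ runs counterclockwise around a small circle, the germ traces a $d$-braid. An *algebraic factor* in $B_N$ is a conjugate of such a braid. Examples are half-twists, their positive powers, and positive Dehn twists around two or more strands. An *algebraic factorization* is a factorization into algebraic factors.

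**Theorem A.** *Let $0\le\ell\le m\le N$, and put $P=B[1,m]$ and $Q=B[\ell+1,N]$. Let $X_1\in P$ and $X_2\in Q$. Every algebraic factorization of $X_1X_2$ is Hurwitz equivalent to a concatenation $F_1F_2$ such that, for some $Y\in B[\ell+1,m]$,*

- *$F_1$ is an algebraic factorization of $X_1Y$ in $P$;*
- *$F_2$ is an algebraic factorization of $Y^{-1}X_2$ in $Q$.*

*In particular, $X_1X_2$ is quasipositive if and only if there is $Y\in B[\ell+1,m]$ such that $X_1Y$ is quasipositive in $P$ and $Y^{-1}X_2$ is quasipositive in $Q$.*

With one shared strand, $Y$ is trivial and we obtain Orevkov's conjecture. With more shared strands $Y$ is needed, as $X_1=\sigma_{m-1}^{-1}$, $X_2=\sigma_{m-1}$ shows. For one shared strand the splitting is also unique.

**Theorem B.** *For all $X_1\in B_m$ and $X_2\in B_n$, concatenation induces a bijection*
$$\operatorname{Hur}(X_1)\times\operatorname{Hur}(X_2)\longrightarrow\operatorname{Hur}(X_1\#X_2).$$

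Every transverse link in the standard contact 3-sphere is transversely isotopic to a closed braid, and $X_1\#X_2$ represents the transverse connected sum.

**Corollary C.** *The cardinality of $\operatorname{Hur}(X)$ depends only on the transverse isotopy class $K$ of the closure of $X$. Denoting it by $\operatorname{hur}(K)$, we have*
$$\operatorname{hur}(K_1\#K_2)=\operatorname{hur}(K_1)\operatorname{hur}(K_2).$$
*In particular, $K_1\#K_2$ is transversely isotopic to a quasipositive closed braid if and only if $K_1$ and $K_2$ are.*

**Corollary D.** *Quasipositivity is decidable for braids given in the form $Z_1Z_2\cdots Z_{N-2}$ with $Z_i\in\langle\sigma_i,\sigma_{i+1}\rangle$, for arbitrary $N$.*

Section 7 also recovers [O4, Theorem 1(a)]. We make no new claim about strong quasipositivity.

### Method

Following Rudolph [R], we realize a factorization by a complex curve over a disc. The idea of cutting such a curve along a Levi-flat hypersurface comes from [O4], where it is traced to Eroshkin. Here we construct a whole foliation by holomorphic graphs and project the curve along its leaves. After the curve is completed, this second projection gives the same Hurwitz class as the first (Proposition 8). For a suitable foliation, the second factorization visibly splits.

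The analytic input is the following classical theorem on the nonlinear Riemann–Hilbert problem. Throughout, $D$ is the closed unit disc.

**Theorem F** (Šnirel'man [Šn], Forstnerič [F]). *Let $\gamma_\zeta$, $\zeta\in S^1$, be a smooth family of smooth Jordan curves in $\mathbb C$, each surrounding $0$. Consider the zero-free continuous functions $f$ on $D$, holomorphic in the interior, with $f(\zeta)\in\gamma_\zeta$ for all $\zeta\in S^1$. They are smooth on $D$, their graphs over $D$ are pairwise disjoint, and every point $(\zeta,w)$ with $w\in\gamma_\zeta$ lies on one of these graphs.*

## 2. Braid monodromy

Call a configuration of $N$ points in $\mathbb C$ *ordered* if their real parts are distinct. The ordered configurations form a contractible subset of the configuration space $\operatorname{Conf}_N$. We use it as the base point of $B_N=\pi_1(\operatorname{Conf}_N)$.

Let $E\subset\mathbb C$ be a closed topological disc with base point $x_0\in\partial E$. An *$N$-valued function* on $E$ is a continuous map $W:E\to\operatorname{Sym}^N\mathbb C$. A pair $(x,w)$ is a *multiple point* if $w$ occurs at least twice in $W(x)$, and $x$ is then a *critical value*. We call $W$ *tame* if it has finitely many multiple points and none lies over $\partial E$.

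For tame $W$, the monodromy around a critical value is a product of commuting *local braids*, one for each multiple point above it. We list these as separate factors, in any order. A distinguished system of paths from $x_0$ then gives a factorization of the counterclockwise boundary braid in $\pi_1(\operatorname{Conf}_N,W(x_0))$. Its Hurwitz class $M(W)$ does not depend on the choices. If distinct multiple points have distinct critical values, every tuple in $M(W)$ arises from some system of paths.

**Lemma 1.** *Let $W_s$, $s\in[0,1]$, be a continuous family of tame functions. Suppose that, for each $s_0$, every multiple point of $W_{s_0}$ has arbitrarily small neighborhoods containing exactly one multiple point of $W_s$ for all $s$ close to $s_0$. Then transport along $s\mapsto W_s(x_0)$ takes $M(W_0)$ to $M(W_1)$.*

*Proof.* Fix $s_0$. Choose small discs $E_j$ around its critical values $x_j$, and disjoint small discs $V_{jk}$ around the distinct points of $W_{s_0}(x_j)$. We can arrange that, for $s$ near $s_0$, all critical values lie inside the $E_j$, all values over $E_j$ lie in $\bigcup_kV_{jk}$, and each $E_j\times V_{jk}$ contains at most one multiple point. Use fixed paths to the $E_j$. The factor of the multiple point in $E_j\times V_{jk}$ is given by the braid traced in $V_{jk}$ along $\partial E_j$. This braid is locally constant in $s$. ∎

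**Lemma 2.** *(a) $P\cap Q=B[\ell+1,m]$.*

*(b) An algebraic factor of $B_N$ that lies in $B[i,j]$ is an algebraic factor of $B[i,j]$ for the same germ.*

*Proof.* (a) Delete the strands $m+1,\dots,N$ from an element of $P\cap Q$. This leaves it unchanged as an element of $B_m$, and the result lies in $B[\ell+1,m]$.

(b) Write the factor as $\beta\lambda\beta^{-1}$, where $\lambda\in B_d$ is the braid of the germ. Each strand of $\lambda$ is either moved by the permutation of $\lambda$, or closes up to a component that links another component positively. So the corresponding $d$ strands of the factor are among the strands $i,\dots,j$. Deleting the strands outside this range gives an expression $\beta'\lambda\beta'^{-1}$ in $B[i,j]\cong B_{j-i+1}$. ∎

## 3. Curves, framings and leaves

A *curve* is the zero set $A\subset D\times\mathbb C$ of a monic polynomial of degree $N$ in $w$, with coefficients smooth on $D$ and holomorphic in the interior, such that:

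- the fibers $z\mapsto A_z$ form a tame function, and the germ at each multiple point is admissible;
- each local sheet $w=\alpha(z)$ over $z=\pm1$ satisfies $\alpha'(\pm1)=0$.

We write $M(A)$ for its Hurwitz class, with base point $-1$.

Let $\mathcal G$ be the group of compactly supported diffeomorphisms of $\mathbb C$. Smooth families in $\mathcal G$ are understood to have locally uniformly bounded supports. Call a smooth map defined on $S^1$ *stationary* if its derivative vanishes at $\pm1$. A *framing* is a pair $\varphi=(\psi,\varepsilon)$, where $\zeta\mapsto\psi_\zeta$ is a stationary loop in $\mathcal G$ and $0<\varepsilon\le1$.

A homotopy between stationary loops can always be replaced by one through stationary loops, with the same track at $-1$. To do so, precompose it with a smooth map $\eta:S^1\to S^1$ that is uniformly close to the identity and equals $\pm1$ near $\pm1$. At both ends, use a homotopy from the identity to $\eta$ that fixes $\pm1$.

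**Lemma 3.** *Let $F$ be an algebraic factorization of $X$. Let $\Gamma:S^1\to\operatorname{Conf}_N$ be a stationary loop representing $X$, with $\Gamma(-1)$ ordered. Then there are a curve $A$, whose multiple points have distinct critical values, and a stationary loop $\psi$ in $\mathcal G$ such that*
$$\psi_\zeta(A_\zeta)=\Gamma(\zeta),\qquad(\psi_{-1})_*M(A)=[F].$$

*Proof.* Write the factors as $\beta_i\lambda_i\beta_i^{-1}$, with $\lambda_i$ the braid of an admissible germ. Let $\Sigma\subset\mathbb C$ be a union of small disjoint closed discs, one for each factor, joined in order by arcs to a common point. Define a continuous map from $\Sigma$ to the monic polynomials of degree $N$ as follows. On the $i$-th disc, use the Weierstrass polynomial of the germ, multiplied by linear factors with distinct constant roots far from the germ. On the $i$-th arc, use a path of configurations representing $\beta_i$.

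By Mergelyan's theorem, the coefficients can be approximated uniformly on $\Sigma$ by polynomials in $z$. After a small correction, the approximations have the same jets as the originals at the centers of the discs, to any prescribed order. The germs at the centers then remain admissible, and the discriminant keeps its order of vanishing there. By Rouché's theorem it has no other zero on $\Sigma$. The monodromies are unchanged.

Take a disc with analytic boundary that contains $\Sigma$ and no further zero of the discriminant. Pull back to $D$ by a Riemann map, and then by $z\mapsto z-z^k/k$ with $k$ large and odd. The last map has zero derivative at $\pm1$. Under each map $z-tz^k/k$, $0\le t\le1$, each critical value has exactly one preimage in $D$, and it is simple. We thus obtain a curve $A$ and a path from $A_{-1}$ to $\Gamma(-1)$ that transports $M(A)$ to $[F]$.

This path is the track of $-1$ in a homotopy through stationary loops $\{\gamma_j^s(\zeta)\}_j$ from $A_\zeta$ to $\Gamma(\zeta)$. Let $b$ be a bump function with small support and $b(0)=1$. Define $\psi_\zeta$ by integrating in $s$ the vector field
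$$\sum_j b\big(w-\gamma_j^s(\zeta)\big)\,\partial_s\gamma_j^s(\zeta).$$
This field is stationary as a function of $\zeta$, so $\psi$ is stationary too. ∎

The next lemma is a variant of a construction used to extend holomorphic motions; compare [BF].

**Lemma 4.** *To each framing $(\psi,\varepsilon)$ one can assign a smooth family $H_z\in\mathcal G$, $z\in D$, such that:*

1. *$H_{-1}=\psi_{-1}$, and $\operatorname{Re}H_\zeta=\operatorname{Re}\psi_\zeta$ for all $\zeta\in S^1$;*
2. *the level sets of $G(z,w)=z+\varepsilon H_z(w)$ are graphs of holomorphic functions of $z$.*

*The family $H$ depends smoothly on the framing, and $H\equiv\mathrm{id}$ if $\psi\equiv\mathrm{id}$.*

We call these level sets the *leaves*.

*Proof.* Put $\chi_\zeta(y)=\zeta+\varepsilon\psi_\zeta((y-\zeta)/\varepsilon)$, so that $\chi_\zeta\in\mathcal G$. A *solution of level $t\in\mathbb R$* is a continuous function $f$ on $D$, holomorphic in the interior, with
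$$\operatorname{Re}\chi_\zeta(f(\zeta))=t\qquad\text{for all }\zeta\in S^1.$$
All constants of large modulus are solutions.

*Different levels.* Consider the nonvanishing function
$$\frac{\chi_\zeta(y)-\chi_\zeta(y')}{y-y'}\quad\text{on }S^1\times\{y\ne y'\}.$$
It equals $1$ when $y$ and $y'$ are both large, and the fundamental group is generated by loops in that region. So it has a continuous logarithm. If $f_1,f_2$ are solutions of different levels, then $\chi_\zeta(f_1)-\chi_\zeta(f_2)$ has constant nonzero real part. Hence $f_1-f_2$ has winding number zero on $S^1$, and it has no zero in $D$.

*A fixed level $t$.* For large $R$, all solutions of level $t$ omit the values $\pm R$, by the previous step. The map $y\mapsto(y-R)/(y+R)$ sends the curves $\chi_\zeta^{-1}(t+i\mathbb R)\cup\{\infty\}$ to a smooth family of Jordan curves that surround $0$ and pass through $1$. Apply Theorem F to this family. One of its functions is the constant $1$. The others omit $1$, so they correspond exactly to our solutions of level $t$.

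It follows that all solutions are smooth and have pairwise disjoint graphs. Moreover, for each $x\in\mathbb C$ there is exactly one solution $f_x$ with $\chi_{-1}(f_x(-1))=x$.

*Smooth dependence.* Work with holomorphic functions of Hölder class $C^{k,1/2}$, for any $k\ge1$. The linearization of the equation in $(f,t)$ is
$$(v,\dot t)\mapsto\operatorname{Re}(bv)-\dot t,\qquad b(\zeta)=2\,(\partial_y\operatorname{Re}\chi_\zeta)(f(\zeta)).$$
The function $2\partial_y\operatorname{Re}\chi_\zeta(y)$ never vanishes and equals $1$ for large $y$, so $b$ has winding number zero. Thus $b$ is a positive function times $e^{i\Theta}$, where $\Theta$ is holomorphic and smooth on $D$.

By the Schwarz formula, the linearization is onto and has a kernel of real dimension two. For each nonzero element of the kernel, $v$ has no zero in $D$. If $\dot t=0$, this holds because $v\in i\mathbb R\,e^{-i\Theta}$. If $\dot t\ne0$, it follows from the argument principle.

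By the implicit function theorem, $f_x(z)$ is smooth in $x$, $z$ and any parameters of the framing, and $x\mapsto f_x(z)$ is a local diffeomorphism for each $z\in D$. This map is injective and equals the identity for large $x$, so it belongs to $\mathcal G$. Define $G(z,w)=x$ by the equation $z+\varepsilon w=f_x(z)$, and put $H_z(w)=(G(z,w)-z)/\varepsilon$. All the assertions follow. ∎

Let $A$ be a curve and $\varphi=(\psi,\varepsilon)$ a framing. Along a local sheet $w=\alpha(z)$, write
$$\frac d{d\theta}\operatorname{Re}\Big(e^{i\theta}+\varepsilon\psi_{e^{i\theta}}\big(\alpha(e^{i\theta})\big)\Big)=-\rho\,\sin\theta.$$
The left side vanishes at $\theta=0$ and $\theta=\pi$. So $\rho$ is a smooth function on $\partial A$, of the form
$$\rho=1+\varepsilon\rho_\psi,\tag{1}$$
where $\rho_\psi$ does not depend on $\varepsilon$.

We call the pair $(A,\varphi)$ *monotone* if $\rho>0$. We call it *generic* if:

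- no leaf through a singular point of $A$ is tangent to a line of the tangent cone;
- at each smooth point of $A$, including boundary points, the leaf has contact of order at most two with $A$.

For $c=(c_0,c_1,c_2)\in\mathbb C^3$, define the *shear* $A^c$ by
$$A^c=\{(z,w+p_c(z)):(z,w)\in A\},\qquad p_c(z)=c_0+\int_0^z(1-t^2)(c_1+c_2t)\,dt.$$
It is again a curve. By compactness, monotonicity and genericity persist under small shears.

**Lemma 5.** *Let $\varphi_s$ be a piecewise smooth one-parameter family of framings. For almost every $c$, all the pairs $(A^c,\varphi_s)$ are generic. The same holds for the pairs $(\kappa_s^*A^c,\varphi_s)$, where $\kappa_s:D\to D$ is a piecewise smooth family of smooth conformal embeddings fixing $\pm1$.*

*Proof.* In the second case, push the leaves forward by $\kappa_s$. We count real dimensions. Vertical tangencies are transverse to all leaves and can be ignored.

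For $z\ne\pm1$, the 2-jet of $p_c$ at $z$ determines $c$. Suppose that contact of order at least three occurs over $z$. Then this jet is determined smoothly by $s$, the point of $A$, and the value $p_c(z)$. These data have dimension $1+2+2=5<6$, so the corresponding $c$ form a null set.

For $z=\pm1$, we have $p_c'(z)=0$, and such contact determines $p_c''(z)$ from $s$, the sheet, and $p_c(z)$. So $(p_c(z),p_c''(z))$ lies in a subset of $\mathbb C^2$ of dimension at most three. Since $c\mapsto(p_c(z),p_c''(z))$ is a linear surjection, we again get a null set.

At each of the finitely many singular points, the last argument applies to $(p_c(z),p_c'(z))$. ∎

## 4. Changing the projection

Define a continuous retraction $r:\mathbb C\to D$ as follows. If $\pm\operatorname{Re}z\ge1$, put $r(z)=\pm1$. Otherwise let $r(z)$ be the nearest point of $D$ on the line through $z$ parallel to the imaginary axis. Given $(A,\varphi)$, put
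$$\widehat A=\{(z,w)\in\mathbb C^2:(r(z),w)\in A\},\qquad h(z,w)=H_{r(z)}(w),\qquad g=z+\varepsilon h.$$
On $\widehat A$ the function $h$ is bounded, and $g=G$ on $A$. The map $(g,h)$ is injective, since it determines $z=g-\varepsilon h$ and then $w$.

**Lemma 6.** *Let $(A,\varphi)$ be monotone and generic. After the branches at singular points are separated, $g:\widehat A\to\mathbb C$ is an $N$-sheeted branched covering. Hence*
$$W(x)=h\big(g^{-1}(x)\big),$$
*counted with local degrees, is a continuous $N$-valued function. It has finitely many multiple points, and all come from points of $A$. Each singular point of $A$ gives a multiple point. At every other multiple point, the local braid is a half-twist.*

*Proof.* *Over $D$.* Where $A$ is smooth and transverse to the leaf, $g|_A$ is an orientation-preserving local diffeomorphism. This is because the two tangent planes are distinct complex lines and $G$ preserves orientation on vertical lines.

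At a tangency $q=(z_0,w_0)$, genericity gives the Taylor expansion
$$g-g(q)=\Lambda\big((z-z_0)^2\big)+O(|z-z_0|^3)\quad\text{on }A,\tag{2}$$
where $\Lambda$ is an orientation-preserving real linear isomorphism. So tangencies are isolated, and interior ones have local degree two. They do not accumulate at singular points, because limits of tangent lines lie in the tangent cone. Hence there are finitely many. By monotonicity, none lies over $S^1\setminus\{\pm1\}$.

At a singular point, the local degrees of the branches add up to the intersection number with the leaf, which is at least two.

*Outside $D$.* On a sheet over the upper or lower half of $\{|z|\ge1\}$, the function $h$ depends only on $\operatorname{Re}z$. By monotonicity, $\operatorname{Re}g$ is a strictly increasing function of $\operatorname{Re}z$. Also $\operatorname{Im}g-\operatorname{Im}z$ depends only on $\operatorname{Re}z$. So $g$ is an orientation-preserving local homeomorphism over $|z|>1$.

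Near a point over $S^1\setminus\{\pm1\}$, the map $g$ embeds each side of $\partial A$ and preserves orientation. It therefore sends the two sides to opposite sides of $g(\partial A)$, and it is a local homeomorphism there too.

Since $g-z$ is bounded, $g$ is proper. A proper map of surfaces that is an orientation-preserving local homeomorphism off a finite set is a branched covering. Its degree is $N$, as one sees over $\operatorname{Re}x\ll0$.

*Over $\pm1$.* Let $q$ lie over $1$, and follow $\arg(g-g(q))$ around a small circle centered at $z=1$. The arc inside $D$ contributes $\pi+o(1)$, or $2\pi+o(1)$ in case (2). On the arc outside $D$, the function $g-g(q)$ equals $z-1$ where $\operatorname{Re}z\ge1$, and it has negative real part elsewhere. So this arc contributes less than $3\pi$. The total is less than $6\pi$, so the local degree is at most two. The same argument applies over $-1$.

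*Local braids.* A multiple point that does not come from a singular point thus comes from a point of local degree two. This is a tangency or a point over $\pm1$, so $z$ is an orientation-preserving local coordinate on $\widehat A$ there. As $x$ circles the critical value counterclockwise, the two nearby preimages perform a positive half-twist in the $z$-plane. Their images under $h=(x-z)/\varepsilon$ do the same. ∎

Restrict $W$ to a square centered at $0$, with sides parallel to the axes and half-side greater than $1+\max|h|$. On its left side, $W$ is the constant configuration $\psi_{-1}(A_{-1})$. Put the base point there and define
$$T(A,\varphi)=M(W).$$

**Lemma 7.** *Consider a piecewise smooth family of monotone generic pairs, in which the curve varies by shears or conformal pullbacks. The associated functions $W_s$ satisfy the hypotheses of Lemma 1.*

*Proof.* Continuity in $(s,x)$ follows from homotopy invariance of the degree. Since $z=x-\varepsilon h$ and $w=H_{r(z)}^{-1}(h)$, small neighborhoods in the $(x,h)$-plane correspond to small neighborhoods in $\widehat A$.

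Near a singular point, the leaves are transverse to $A$ on a punctured neighborhood, uniformly for $s$ near $s_0$. So the singular point remains the only multiple point there.

Around any other multiple point of $W_{s_0}$, take a small product neighborhood as in the proof of Lemma 1. Its boundary braid is $\sigma_1\in B_2$ for all $s$ near $s_0$. By Lemma 6, each multiple point of $W_s$ inside it contributes $+1$ to the exponent sum. So there is exactly one. ∎

**Proposition 8.** *If $(A,\varphi)$ is monotone and generic, then*
$$T(A,\varphi)=(\psi_{-1})_*M(A).$$

*Proof.* By Smale's theorem [Sm], every loop in $\mathcal G$ is homotopic to the constant loop $\mathrm{id}$. Choose such a homotopy for $\psi$ through stationary loops. Deform the framing in three stages:

1. decrease $\varepsilon$ to a small $\varepsilon_0$;
2. deform $\psi$ to $\mathrm{id}$;
3. let $\varepsilon$ tend to $0$.

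By (1), all these framings are monotone for $A$ if $\varepsilon_0$ is small enough, and the same holds for all sufficiently small shears of $A$. By Lemmas 1 and 7, a small shear changes neither side of the claimed equality, apart from transport of the base configuration. So by Lemma 5 we may assume that all these pairs, with $\varepsilon>0$, are generic.

In the third stage, $h=w$ and $g=z+\varepsilon w$. The family $W$ therefore extends continuously to $\varepsilon=0$, where $W(x)=A_{r(x)}$ and $M(W)=M(A)$. The argument of Lemma 7 also applies at $\varepsilon=0$. Indeed, the local braid at a vertical tangency is a half-twist. At a singular point, the lines $z+\varepsilon w=\mathrm{const}$ avoid the tangent cone for all small $\varepsilon\ge0$, by admissibility.

Now apply Lemma 1 to the whole deformation. In the reverse direction, the base configuration is carried by an isotopy from $\mathrm{id}$ to $\psi_{-1}$. Transport along this path is $(\psi_{-1})_*$. ∎

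## 5. Proof of Theorem A

### A model loop

Choose smooth loops of configurations, parametrized by $[0,1]$, that represent $X_1$ and $X_2$ and are based at $\{1,\dots,m\}$ and $\{\ell+1,\dots,N\}$ respectively. Choose $L$ so large that all their points have modulus less than $L-2$ and speed at most $L$.

Divide $\{1,\dots,N\}$ into the three blocks
$$\{1,\dots,\ell\},\qquad\{\ell+1,\dots,m\},\qquad\{m+1,\dots,N\}.$$
For $t_1\le t_2\le t_3$, let $[t_1,t_2,t_3]$ be the ordered configuration obtained by translating the $i$-th block by $Lt_i$.

Define $\Gamma$ on the lower semicircle, from $-1$ to $1$, in three steps:
$$[-2,-2,1]\to[-1,-1,1]\to[-1,1,1]\to[-1,2,2].\tag{3}$$
Each step is a linear motion. In the first step we superimpose the loop $X_1$ on the first $m$ points. In the third we superimpose the loop $X_2$ on the last $N-\ell$ points. On the upper semicircle, return linearly from $[-1,2,2]$ to $[-2,-2,1]$. Reparametrize so that $\Gamma$ is constant near $\pm1$ and near the ends of each step.

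The loop $\Gamma$ represents $X_1X_2$. The real parts of its points are nondecreasing on the lower semicircle and nonincreasing on the upper one. Moreover:

- **(S1)** $\Gamma(-1)$ has $m$ points in $\{\operatorname{Re}<-2\}$ and $N-m$ points in $\{\operatorname{Re}>2\}$.
- **(S2)** $\Gamma(1)$ has $\ell$ points in $\{\operatorname{Re}<-2\}$ and $N-\ell$ points in $\{\operatorname{Re}>2\}$.
- **(S3)** $\Gamma$ is ordered on the closed upper semicircle.

### The splitting

**Lemma 9.** *Let $\varphi=(\psi,1)$, and let $(A,\varphi)$ be monotone and generic. Suppose that the loop $\psi_\zeta(A_\zeta)$ satisfies (S1)–(S3). Cut the square along a line $\operatorname{Re}x=t$, with $|t|<1$, that contains no critical value. Then $T(A,\varphi)$ is the concatenation $T_-T_+$ of the classes of the left and right parts. The factors of $T_-$ lie in $P$, and those of $T_+$ lie in $Q$.*

*Proof.* Let $\operatorname{Re}x\le1$, and consider a point of $g^{-1}(x)$, so that $h=x-z$. If $\operatorname{Re}z\ge-1$, then $\operatorname{Re}h\le2$. If $\operatorname{Re}z<-1$, then $h\in H_{-1}(A_{-1})$. Conversely, each $p\in H_{-1}(A_{-1})$ with $\operatorname{Re}p>2$ occurs in $W(x)$ exactly once, at $z=x-p$. With (S1), this gives:

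**(a)** Over $\operatorname{Re}x\le1$, the part of $W(x)$ in $\{\operatorname{Re}>2\}$ consists of $N-m$ simple points independent of $x$.

Symmetrically, (S2) and the equality $\operatorname{Re}H_1=\operatorname{Re}\psi_1$ give:

**(b)** Over $\operatorname{Re}x\ge-1$, the part of $W(x)$ in $\{\operatorname{Re}<-2\}$ consists of $\ell$ simple points independent of $x$.

Next, $W$ is ordered along the top side of the square. Indeed, the preimages of such an $x$ have $\operatorname{Im}z>1$. On the $j$-th sheet over this region, $\operatorname{Re}g=u_j(\operatorname{Re}z)$, where $u_j$ is an increasing bijection of $\mathbb R$. By (S3), $u_1<\dots<u_N$. So the $N$ preimages have distinct values of $\operatorname{Re}z$, and hence of $\operatorname{Re}h$.

We may therefore move the base point along the left and top sides to the top of the cutting line, without changing the identification with $B_N$. From there, the counterclockwise boundary loop is the boundary of the left part followed by the boundary of the right part. By (a), loops in the left part have monodromy in $P$. By (b), loops in the right part have monodromy in $Q$. ∎

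Now let $F$ be an algebraic factorization of $X_1X_2$. Apply Lemma 3 to $F$ and the model loop $\Gamma$, and put $\varphi=(\psi,1)$. Then $\rho\ge1$, so the pair is monotone. A small shear makes it generic while preserving monotonicity, (S1)–(S3), and the equality $(\psi_{-1})_*M(A)=[F]$.

By Proposition 8 and Lemma 9, $F$ is Hurwitz equivalent to $F_1F_2$, with the factors of $F_1$ in $P$ and those of $F_2$ in $Q$. Let $U_i$ be the product of $F_i$. Since $U_1U_2=X_1X_2$, Lemma 2(a) gives
$$Y:=X_1^{-1}U_1=X_2U_2^{-1}\in P\cap Q=B[\ell+1,m].$$
By Lemma 2(b), $F_1$ and $F_2$ are algebraic factorizations in $P$ and $Q$, and they are quasipositive if $F$ is. The converse implication in the last assertion of Theorem A is immediate. ∎

## 6. Proof of Theorem B

Put $N=m+n-1$ and $\ell=m-1$, and regard $X_2$ as an element of $Q$. Since $P\cap Q$ is trivial, surjectivity follows from Theorem A.

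For injectivity, fix a class in $\operatorname{Hur}(X_1X_2)$. Take $\Gamma$, $A$ and $\varphi=(\psi,1)$ for this class as in Section 5, before shearing. Statements (a) and (b) now leave only one point of $W(x)$ in $\{|\operatorname{Re}|\le2\}$ when $|\operatorname{Re}x|\le1$. So there is no critical value in this strip, and we always cut along $\operatorname{Re}x=0$.

**Claim.** *Suppose that $F_1F_2$ represents the fixed class, where $F_i$ is a quasipositive factorization of $X_i$. Then $T_-(A^c,\varphi)=[F_1]$ for almost every sufficiently small $c$.*

Given two such representatives, we can choose one $c$ that works for both. So the Claim shows that $[F_1]$ is determined by the fixed class. The same then holds for $[F_2]$, by applying the anti-automorphism $\sigma_i\mapsto\sigma_{N-i}$ and reversing tuples.

To prove the Claim, we shrink the disc so as to remove the critical values belonging to $F_2$, and we show that $T_-$ does not change.

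Let $\Pi=\{\operatorname{Re}>2\}$. Call an element of $\operatorname{Sym}^N\mathbb C$ *separated* if it consists of the points $1-L,\dots,\ell-L$ together with $N-\ell$ points of $\Pi$, counted with multiplicity. Let $J$ be a closed arc in the open lower semicircle carrying the third step of (3). Then $\Gamma$ is separated over $J$.

**Step 1: arcs.** Choose a distinguished system of paths from $-1$ that gives the tuple $F_1F_2$. The paths of $F_2$ come last, so they are adjacent to the upper semicircle. Slide their initial points clockwise along the upper semicircle and on to distinct points near the terminal end of $J$. The loop $\Gamma$ is ordered all along the way.

We obtain disjoint smooth arcs $\delta_i$ from $J$ to the critical values of $F_2$, transverse to $S^1$ and disjoint from the paths of $F_1$. The monodromy of each $\delta_i$, read through $\psi$ at its initial point, is a half-twist of $Q$.

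**Step 2: extending $\psi$.** We construct a neighborhood $U$ of $\bigcup\delta_i$ in $D$, with $U\cap S^1\subset J$, and a smooth map $\Psi:U\to\mathcal G$. It will agree with $\psi$ on $U\cap S^1$, and $\Psi_z(A_z)$ will be separated for all $z\in U$.

Let $z_0$ be the endpoint of $\delta_i$. Choose $z_1\in\delta_i$ so close to $z_0$ that, between $z_1$ and $z_0$, the two colliding points stay in a small round disc $V$ that the other points avoid. By isotopy extension, define $\Psi_z$ along $\delta_i$ up to $z_1$ so that $\Psi_z(A_z)$ is constant.

The monodromy of $\delta_i$ is the half-twist supported in $\Psi_{z_1}(V)$. It is a half-twist of $Q$, and a half-twist determines its supporting disc up to isotopy. So some compactly supported isotopy fixing the configuration moves this disc into $\Pi$. Compose $\Psi$ with this isotopy gradually along $\delta_i$, so that $\Psi_{z_1}(V)\subset\Pi$. From $z_1$ to $z_0$, continue $\Psi$ without changing it on $V$, keeping the images of the other $N-2$ points fixed.

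Smooth $\Psi$ and extend it to a thin neighborhood $U$, in agreement with $\psi$ on $U\cap S^1$. The last $N-\ell$ points remain in $\Pi$. The first $\ell$ points are simple and close to $1-L,\dots,\ell-L$. Composing with diffeomorphisms close to the identity, trivial over $U\cap S^1$, puts them exactly there.

**Step 3: shrinking the disc.** Within $U$, push $J$ along the arcs $\delta_i$ and past their endpoints. This gives a smooth family of smoothly bounded discs $\Omega_\tau\subset D$, $0\le\tau\le1$. Here $\Omega_0=D$, and $\Omega_1$ contains the paths of $F_1$ and no critical value of $F_2$.

Let $\kappa_\tau:D\to\Omega_\tau$ be the Riemann map fixing $1$, $i$ and $-1$. It is smooth up to the boundary and smooth in $\tau$. Set $\Psi=\psi$ on the rest of $S^1$, and put
$$\psi^\tau_\zeta=\Psi_{\kappa_\tau(\zeta)},\qquad\Gamma^\tau(\zeta)=\psi^\tau_\zeta\big(A_{\kappa_\tau(\zeta)}\big).$$
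The loops $\psi^\tau$ are stationary. Let $J_\tau\subset S^1$ be the arc corresponding to the deformed $J$. Then $\Gamma^\tau$ is separated over $J_\tau$, and elsewhere it is a reparametrization of $\Gamma$.

At $\tau=1$ we have $(\psi_{-1})_*M(\kappa_1^*A)=[F_1]$, so $\Gamma^1$ represents $X_1$. Hence its part over $J_1$, which runs from $[-1,1,1]$ to $[-1,2,2]$, is the trivial braid. For $1\le\tau\le2$, keep $\kappa_\tau=\kappa_1$, and compose $\psi^1_\zeta$, for $\zeta\in J_1$, with isotopies supported in $\Pi$ that straighten this part to the linear motion. These isotopies can be taken trivial near the ends of $J_1$. The resulting pair at $\tau=2$ is monotone.

**Step 4: $T_-$ is constant.** Call a boundary point of $\kappa_\tau^*A$ *bad* if it is a multiple point or has $\rho\le0$. For every $\tau\in[0,2]$, conditions (S1)–(S3) hold, and all bad points lie over $J_\tau$ and satisfy $\operatorname{Re}h>2$. By compactness, these properties persist when $A$ is replaced by a small shear $A^c$. By Lemma 5, for almost every such $c$ all the pairs $(\kappa_\tau^*A^c,(\psi^\tau,1))$ are generic.

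The bad points, and the points of $\widehat A$ that retract to them, have $\operatorname{Re}g=\operatorname{Re}z+\operatorname{Re}h>1$. The map $g$ is still proper. The other arguments in Lemmas 6 and 7 are local on $\widehat A$, so both lemmas hold over the half-plane $\operatorname{Re}x<1$.

Statements (a) and (b) also hold there, since their proofs use only (S1) and (S2). So no critical value ever lies on $\operatorname{Re}x=0$. Apply Lemma 1 to the left half of a large fixed square. The base configuration does not move, so $T_-$ is independent of $\tau$.

At $\tau=0$, the product of $T_-$ is $X_1$, by Section 5. At $\tau=2$, Proposition 8 and Lemma 9 give $T_-T_+=[F_1]$. So the product of $T_+$ is trivial, and $T_+$ is empty by its exponent sum. Hence $T_-=[F_1]$. This proves the Claim and Theorem B. ∎

## 7. Consequences

*Proof of Corollary C.* By the transverse Markov theorem [OS, W], two closed braids are transversely isotopic if and only if they are related by conjugations, positive stabilizations $X\mapsto X\#\sigma_1$, and their inverses. Conjugation induces a bijection on Hurwitz classes. So does stabilization, by Theorem B, because $\sigma_1\in B_2$ has exactly one quasipositive factorization. The product formula is Theorem B again. ∎

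*Proof of Corollary D.* Apply Theorem A repeatedly with two shared strands. It shows that $Z_1\cdots Z_{N-2}$ is quasipositive if and only if there are integers $j_0,\dots,j_{N-2}$, with $j_0=j_{N-2}=0$, such that all the 3-braids
$$\sigma_i^{-j_{i-1}}Z_i\,\sigma_{i+1}^{j_i}\in B[i,i+2]$$
are quasipositive. Their exponent sums $e$ must be nonnegative, which gives
$$-e(Z_1\cdots Z_i)\le j_i\le e(Z_{i+1}\cdots Z_{N-2}).$$
Only finitely many cases remain, and each is decided by the algorithm for 3-braids [O2]. ∎

*Recovering the theorem for links.* By Birman and Menasco [BM], a closed braid representing a split or composite link can be made visibly split or composite by conjugations and exchange moves. Exchange moves preserve the transverse type [BW], and hence quasipositivity. By Theorem A and induction, all prime summands of a quasipositive link are quasipositive. If $L_1\#L_2$ is quasipositive, uniqueness of prime decomposition then shows that each $L_i$ is built from quasipositive links by connected and split sums. So each $L_i$ is quasipositive, which is the nontrivial direction of [O4, Theorem 1(a)].
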